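\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title{An Energy Proof of the Stokes Resolvent Estimates \\ in Three-Dimensional Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Shen recently proved that in a bounded Lipschitz domain $\Omega\subset\R^3$ the Stokes resolvent estimate holds in $L^p_\sigma(\Omega)$ for $(3/2)-\e<p\le\infty$, and that this range is sharp. We give a short proof of his theorem. All exponents $2\le p\le\infty$ are obtained together from one weighted energy identity, whose pressure term reduces to integrals over a boundary layer of width comparable to $|\lambda|^{-1/2}$. The proof uses no earlier $L^p$ resolvent estimate, no boundary values of the pressure or of the velocity gradient, and no interpolation of solenoidal spaces.

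\medskip

\noindent{\it MR (2020) Subject Classification}: 35Q30.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $0<\theta<\pi/2$. This paper concerns the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
-\Delta u+\nabla\phi+\lambda u&=F &\quad&\text{in }\Omega,\\
\dv u&=0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
with $\lambda$ in the sector $\Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\pi-\theta\}$. We write $L^p_\sigma(\Omega)$ for the space of $F\in L^p(\Omega;\C^3)$ such that $\int_\Omega F\cdot\nabla\xi=0$ for all $\xi\in C_0^\infty(\R^3)$. For $F\in L^2(\Omega;\C^3)$, problem \eqref{eq} has a weak solution $(u,\phi)\in W^{1,2}_0(\Omega;\C^3)\times L^2(\Omega)$, unique up to a constant in $\phi$.

Our purpose is to give a simple proof of the following theorem of Z.~Shen \cite[Theorem 1.1]{Shen26}.

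\begin{thm}\label{main}
Let $\Omega$ be a bounded Lipschitz domain in $\R^3$. There is an $\e=\e(\Omega)>0$ such that for $(3/2)-\e<p\le\infty$, $\lambda\in\Sigma_\theta$ and $F\in L^2_\sigma(\Omega)\cap L^p(\Omega;\C^3)$, the weak solution of \eqref{eq} satisfies
\begin{equation}\label{est}
|\lambda|\,\|u\|_{L^p(\Omega)}\le C\|F\|_{L^p(\Omega)},
\end{equation}
with $C=C(\theta,p,\Omega)$. If $\Omega$ is convex, this is true for $1<p\le\infty$. The range is sharp: for each $1<p<3/2$ there is a bounded Lipschitz domain in $\R^3$ in which \eqref{est} does not hold uniformly for $F\in L^\infty_\sigma(\Omega)$ and $\lambda>1$.
\end{thm}

In smooth domains the case $p=\infty$ is due to K.~Abe and Y.~Giga \cite{AG} and to Abe, Giga and M.~Hieber \cite{AGH}. In Lipschitz domains of $\R^d$, $d\ge3$, Shen \cite{Shen12} obtained \eqref{est} for $|\frac1p-\frac12|<\frac1{2d}+\e$ by means of layer potentials for the resolvent problem. J.~Geng and Shen \cite{GS26} reached $p=\infty$ in $C^1$ domains and in planar Lipschitz domains.

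The proof in \cite{Shen26}, the only one of Theorem \ref{main} that we know of, builds on these works. From \cite{Shen12} and the stationary $W^{1,q}$ estimate of R.~Brown and Shen \cite{BS}, it derives an $L^q$ resolvent estimate with prescribed divergence for some $q>3$. Localizing this estimate produces integrals of $\nabla u$ and $\phi$ over $\partial\Omega$, which are controlled by the nontangential estimates of \cite{FKV} and a strengthening of the pressure estimates of \cite{GS26}. After approximation of the domain and of the data, this gives $p=\infty$. The range $2<p<\infty$ then needs an interpolation theorem between $L^2_\sigma(\Omega)$ and $L^\infty_\sigma(\Omega)$, proved with de Rham potentials and Lipschitz truncation.

We work in $L^2$ until the last step. Divide $\R^3$ into a grid of half-open cubes $Q$ of side $R$, extend functions by zero outside $\Omega$, and set
\begin{equation}\label{norm}
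[f]_p=\Big\|\big(\|f\|_{L^2(Q)}\big)_Q\Big\|_{\ell^p},\qquad 1\le p\le\infty.
\end{equation}
Let $t=|\lambda|^{-1/2}$ and $R=Nt$, where $N$ is a large constant. By testing \eqref{eq} with $w\overline u$, for a weight $w$ that varies on the scale $R$, we prove
\begin{equation}\label{key}
\big[\,|\lambda||u|+|\lambda|^{1/2}|\nabla u|\,\big]_p\le C[F]_p,\qquad 2\le p\le\infty.
\end{equation}
Only the pressure term needs an argument. Since $F-\lambda u$ is orthogonal to gradients, this term equals a sum of integrals over a boundary layer of width $3t$; see \eqref{identity}. The integrals involve the solution of a scalar Neumann problem, and such a solution has little energy in a thin layer. This gives a factor $N^{-1/2}$, so the term can be absorbed. A local bound for the stationary Stokes system then turns \eqref{key} into \eqref{est}.

For $p\ge2$, the only result we quote beyond textbook material (the theorems of Bogovski\u{\i}, De Giorgi--Nash and Riesz--Thorin) is the stationary estimate of \cite{BS}. It involves no parameter $\lambda$ and is not needed for \eqref{key}. For $p<2$ we also quote, as \cite{Shen26} does, the boundedness of the Helmholtz projection \cite{FMM,GS10}. The method also enlarges the range of \cite{Shen12} in dimensions $d\ge4$; see Remark \ref{higher}.

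Several of the ideas come from earlier work. Localization at the scale $N|\lambda|^{-1/2}$ followed by absorption is the Masuda--Stewart method (see \cite{Stewart}), which was adapted to the Stokes system in \cite{AGH}. The pressure is controlled through a Neumann problem in \cite{AG,AGH}, and through averages above a fixed scale in \cite{GS26}. Nonlocal Caccioppoli inequalities for the Stokes resolvent in $\R^d$ appear in \cite{Tolksdorf}, and uniformly local resolvent estimates in the half-space in \cite{MMP}. Lemma \ref{layer} is a form of the Rellich estimate of \cite{JK}, proved by local translations in the manner of G.~Savar\'e \cite{Savare}. Lemma \ref{proj} is modeled on the atomic estimate of B.~Dahlberg and C.~Kenig \cite{DK}. The duality argument for $p<2$ and the mechanism of the counterexample in Appendix \ref{sharp} are those of \cite{Shen26}; we include them to make the proof complete.

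It remains to fix some notation. Put
\[
D(x,r)=\Omega\cap B(x,r),\qquad \Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)<s\}.
\]
Integrals and norms $\|\cdot\|_p$ are over $\Omega$ unless another set is shown. The dot product is bilinear, and $p'$ is the conjugate exponent of $p$. Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\C^3)$ onto $\nabla W^{1,2}(\Omega)$. Its kernel is $L^2_\sigma(\Omega)$, and $\int\Pi f\cdot g=\int f\cdot\Pi g$. The norms \eqref{norm} satisfy
\begin{equation}\label{norm-facts}
\int|f||g|\le[f]_p[g]_{p'},\qquad
\Big\|\big(\|f\|_{L^2(kQ)}\big)_Q\Big\|_{\ell^p}\le C_k[f]_p,
\end{equation}
where $kQ$ is the concentric dilate of $Q$.

Fix $M>0$ and $0<r_0\le\diam\Omega$ with the following property, where $K=13(M+1)$. For each $x_0\in\partial\Omega$ there are Cartesian coordinates centered at $x_0$ in which $\Omega$ coincides in $B(x_0,Kr_0)$ with $\{y_3>\psi(y')\}$, for some $M$-Lipschitz function $\psi$. Then for $x\in\overline\Omega$ and $0<r\le r_0$ there is a domain $\mathcal O$, star-shaped with respect to a ball of radius $r$, such that
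\begin{equation}\label{star}
D(x,r)\subset\mathcal O\subset D(x,Kr).
\end{equation}
Indeed, take $\mathcal O=B(x,r)$ if this ball lies in $\Omega$. Otherwise take $\{|y'|<2r,\ \psi(y')<y_3<10(M+1)r\}$ in the coordinates at a boundary point nearest to $x$. In Sections \ref{sec-S}--\ref{sec-P}, the constants $C$ depend only on $\Omega$.

\section{Stationary estimates}\label{sec-S}

Throughout this section $H\in L^2(\Omega;\C^3)$, and $(u,\phi)\in W^{1,2}_0(\Omega;\C^3)\times L^2(\Omega)$ satisfies $\dv u=0$ and
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla W-\int\phi\,\dv W=\int H\cdot W
\qquad\text{for all }W\in W^{1,2}_0(\Omega;\C^3).
\end{equation}
A solution of \eqref{eq} is of this form with $H=F-\lambda u$.

We use two known results. The first is Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}. If $\mathcal O$ is a bounded Lipschitz domain, $1<q<\infty$, and $g\in L^q(\mathcal O)$ has mean zero, then $g=\dv W$ for some $W\in W^{1,q}_0(\mathcal O;\C^3)$ with $\|\nabla W\|_{L^q(\mathcal O)}\le C_{q,\mathcal O}\|g\|_{L^q(\mathcal O)}$. If $\mathcal O$ is star-shaped with respect to a ball of radius $r$, the constant is bounded in terms of $q$ and $r^{-1}\diam\mathcal O$.

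The second is the estimate of Brown and Shen \cite{BS}. There is a $q=q(\Omega)\in(3,6)$ such that every weak solution $(v,\pi)\in W^{1,2}_0(\Omega;\C^3)\times L^2(\Omega)$ of $-\Delta v+\nabla\pi=f$ satisfies
\begin{equation}\label{BS}
\|\nabla v\|_q\le C\big(\|f\|_{W^{-1,q}(\Omega)}+\|\dv v\|_q\big)
\end{equation}
whenever the right side is finite. (The general case reduces to $\dv v=0$ by subtracting a Bogovski\u{\i} field in $\Omega$.)

\begin{lemma}\label{local-p}
For $x\in\overline\Omega$ and $0<r\le r_0$, there is a $\beta\in\C$ such that
\[
\|\phi-\beta\|_{L^2(D(x,r))}\le C\big\|\,r|H|+|\nabla u|\,\big\|_{L^2(D(x,Kr))}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the mean of $\phi$ over the domain $\mathcal O$ in \eqref{star}. Choose $W\in W^{1,2}_0(\mathcal O;\C^3)$ with $\dv W=\overline{\phi-\beta}$ and $\|\nabla W\|_2+r^{-1}\|W\|_2\le C\|\phi-\beta\|_{L^2(\mathcal O)}$, and insert it in \eqref{weak}.
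\end{proof}

\begin{lemma}\label{local-u}
We have $\|u\|_\infty\le C\|H\|_2$. Moreover, for $x\in\overline\Omega$ and $0<2r\le r_0$,
\begin{equation}\label{sup}
\|u\|_{L^\infty(D(x,r))}\le Cr^{1/2}\big\|\,|H|+r^{-1}|\nabla u|+r^{-2}|u|\,\big\|_{L^2(D(x,2Kr))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be as in \eqref{BS} and $\frac1s=\frac1q+\frac13$. Then $1<s<2$, $L^s(\Omega)\subset W^{-1,q}(\Omega)$ and $W^{1,q}_0(\Omega)\subset L^\infty(\Omega)$. Hence \eqref{BS} gives the first assertion.

Denote the norm on the right of \eqref{sup} by $A$. Take $\eta\in C_0^\infty(B(x,2r))$ with $\eta=1$ on $B(x,r)$ and $|\nabla^k\eta|\le Cr^{-k}$ for $k\le2$. Take $\beta$ from Lemma \ref{local-p} for the radius $2r$. Then
\[
-\Delta(\eta u)+\nabla\big(\eta(\phi-\beta)\big)=f:=\eta H-2(\nabla\eta\cdot\nabla)u-u\Delta\eta+(\phi-\beta)\nabla\eta,
\]
and $\dv(\eta u)=g:=u\cdot\nabla\eta$. By Lemma \ref{local-p} and Sobolev's inequality, $\|f\|_2+\|g\|_6\le CA$. Both functions vanish outside $B(x,2r)$, so $\|f\|_s+\|g\|_q\le Cr^{\frac3q-\frac12}A$. Morrey's inequality and \eqref{BS} now give
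\[
\|\eta u\|_\infty\le Cr^{1-\frac3q}\|\nabla(\eta u)\|_q\le Cr^{1/2}A. \qedhere
\]
\end{proof}

\section{The Neumann problem in a boundary layer}\label{sec-N}

Let $h\in W^{1,2}(\Omega)$ and $g\in L^2(\Omega)$. We say that $h$ is a \emph{Neumann solution of $\Delta h=g$} in an open set $O\subset\R^3$ if
\begin{equation}\label{Neumann}
\int\nabla h\cdot\nabla\xi=-\int g\,\xi
\end{equation}
for every $\xi\in W^{1,2}(\Omega)$ that vanishes outside a compact subset of $O$. No condition is placed on $\xi$ on $O\cap\partial\Omega$.

We need the De Giorgi--Nash estimate in the following standard form. There is an $\alpha=\alpha(\Omega)>0$ such that, if $x\in\Omega$, $0<r\le\rho\le\diam\Omega$, and $v$ is a Neumann solution of $\Delta v=0$ in $B(x,\rho)$, then
\begin{equation}\label{DGN}
\|\nabla v\|_{L^2(D(x,r))}\le C(r/\rho)^{\frac12+\alpha}\|\nabla v\|_{L^2(D(x,\rho))}.
\end{equation}
Indeed, after flattening the boundary and reflecting evenly, $v$ solves a scalar uniformly elliptic equation in divergence form with bounded real coefficients. The interior H\"older estimate \cite[Theorem 8.24]{GT}, together with the inequalities of Caccioppoli and Poincar\'e, gives \eqref{DGN}.

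\begin{lemma}\label{layer}
Let $E\subset\Omega$ be measurable, $0<s\le r\le\diam\Omega$, and $E^r=\{x\in\R^3:\dist(x,E)<r\}$. If $h$ is a Neumann solution of $\Delta h=g$ in $E^r$, then
\begin{equation}\label{layer-0}
\int_{E\cap\Omega_s}|\nabla h|^2\le\frac{Cs}{r}\int_{\Omega\cap E^r}\big(|\nabla h|^2+r^2|g|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ and $g$ are real. Let $\rho=r\min\{1/4,\,r_0/\diam\Omega\}$. We may also assume that $s/\rho$ is smaller than a constant depending on $\Omega$, since otherwise \eqref{layer-0} is trivial. Cover $\Omega_s$ by balls of radius $\rho$, centered on $\partial\Omega$, whose doubles have bounded overlap. If one of these balls $B(x_0,\rho)$ meets $E$, its double lies in $E^r$. It therefore suffices to prove that for such a ball, with $D=D(x_0,2\rho)$,
\begin{equation}\label{layer-1}
\int_{\Omega_s\cap B(x_0,\rho)}|\nabla h|^2\le\frac{Cs}{\rho}\int_D\big(|\nabla h|^2+\rho^2|g|^2\big).
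\end{equation}

Take $\eta\in C_0^\infty(B(x_0,2\rho))$ with $0\le\eta\le1$, $\eta=1$ on $B(x_0,3\rho/2)$ and $|\nabla\eta|\le C/\rho$. In the coordinates at $x_0$, define
\[
\Phi(x)=x+\tau\eta(x)e_3,\qquad\tau=(M+1)s.
\]
Since $|\nabla\Phi-I|\le Cs/\rho$ is small, $\Phi$ is a diffeomorphism of $B(x_0,2\rho)$ onto itself. It moves points upward, so $\Phi(D)\subset D$. If $x\in D$ and $y=\Phi(x)\in B(x_0,\rho)$, then $\eta(x)=1$. Hence $y_3-\psi(y')>\tau$, and $y\notin\Omega_s$. Thus $\Phi(D)$ misses $\Omega_s\cap B(x_0,\rho)$, and a change of variables gives
\begin{equation}\label{layer-2}
\int_D|\nabla(h\circ\Phi)|^2\le\Big(1+\frac{Cs}\rho\Big)\int_D|\nabla h|^2-\int_{\Omega_s\cap B(x_0,\rho)}|\nabla h|^2.
\end{equation}

On the other hand, $\xi=h\circ\Phi-h$ is admissible in \eqref{Neumann}. From $\xi(x)=\int_0^\tau\eta(x)\,\partial_3h(x+\sigma\eta(x)e_3)\,d\sigma$ we get $\|\xi\|_{L^2(D)}\le Cs\|\nabla h\|_{L^2(D)}$. Therefore
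\[
\int_D|\nabla(h\circ\Phi)|^2-\int_D|\nabla h|^2\ge2\int_D\nabla h\cdot\nabla\xi=-2\int_Dg\,\xi
\ge-Cs\|g\|_{L^2(D)}\|\nabla h\|_{L^2(D)}.
\]
Comparing this with \eqref{layer-2}, we obtain \eqref{layer-1}.
\end{proof}

The next lemma shows that the part of $\Pi V$ near the boundary is bounded in the norms \eqref{norm}, even for the exponent $1$.

\begin{lemma}\label{proj}
Let $0<R\le r_0$ and $1\le q\le2$. Then for $V\in L^2(\Omega;\C^3)$,
\[
[\one_{\Omega_{2R}}\Pi V]_q\le C[V]_q.
\]
\end{lemma}

\begin{proof}
The case $q=2$ is trivial. By the Riesz--Thorin theorem for the spaces $\ell^q(\mathbb Z^3;L^2)$ \cite[Theorem 5.1.2]{BL}, it suffices to treat $q=1$. By the triangle inequality we may then assume that $V$ vanishes outside one cube $Q$ of the grid. Fix $x\in Q\cap\Omega$, so that $Q\subset B(x,2R)$, and write $\Pi V=\nabla h$.

Let $2R\le\rho\le\diam\Omega$. If $f\in L^2(\Omega;\C^3)$ vanishes in $B(x,\rho)$ and $\Pi f=\nabla v$, then $v$ is a Neumann solution of $\Delta v=0$ in $B(x,\rho)$. By \eqref{DGN},
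\[
\Big|\int\nabla h\cdot f\Big|=\Big|\int V\cdot\nabla v\Big|\le C(R/\rho)^{\frac12+\alpha}\|V\|_2\|f\|_2.
\]
Hence $\|\nabla h\|_{L^2(\Omega\setminus B(x,\rho))}\le C(R/\rho)^{\frac12+\alpha}\|V\|_2$. Also, $h$ is a Neumann solution of $\Delta h=0$ in $\R^3\setminus\overline{B(x,\rho)}$. Lemma \ref{layer}, with $E=\Omega\setminus B(x,2\rho)$, $s=2R$ and $r=\rho$, gives
\begin{equation}\label{decay}
\|\nabla h\|_{L^2(\Omega_{2R}\setminus B(x,2\rho))}\le C(R/\rho)^{1+\alpha}\|V\|_2.
\end{equation}
For $\rho>\diam\Omega$ the left side is zero.

For $k\ge1$ let $A_k=\{y\in\Omega_{2R}:2^{k+1}R\le|y-x|<2^{k+2}R\}$. Since $\partial\Omega$ is covered by finitely many Lipschitz graphs, $A_k$ meets at most $C4^k$ cubes of the grid. By the Cauchy--Schwarz inequality and \eqref{decay} with $\rho=2^kR$,
\[
[\one_{A_k}\nabla h]_1\le C2^k\|\nabla h\|_{L^2(A_k)}\le C2^{-k\alpha}\|V\|_2.
\]
We sum in $k$ and add the bound $[\one_{B(x,4R)}\nabla h]_1\le C\|\nabla h\|_2\le C\|V\|_2$. Since $\|V\|_2=[V]_1$, the lemma follows.
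\end{proof}

\section{An estimate for the pressure}\label{sec-P}

The following theorem is the main step. Its proof is where we use that the force is solenoidal.

\begin{thm}\label{pressure}
Let $(u,\phi)$ be as in Section \ref{sec-S}, with $H\in L^2_\sigma(\Omega)$. Let $0<3Kt\le R\le r_0$ and $2\le p\le\infty$. Then for every $V\in W^{1,2}_0(\Omega;\C^3)$,
\begin{equation}\label{P-0}
\Big|\int\phi\,\dv V\Big|\le C\Big(\frac tR\Big)^{1/2}\big[\,|H|+t^{-1}|\nabla u|\,\big]_p\,\big[\,|V|+R|\dv V|\,\big]_{p'}.
\end{equation}
\end{thm}

\begin{proof}
Put $g=\dv V$ and $\nabla h=\Pi V$. Since $V$ has zero trace, \eqref{Neumann} holds for all $\xi\in W^{1,2}(\Omega)$. In particular, $\Delta h=g$ and $h\in W^{2,2}_{\rm loc}(\Omega)$.

\medskip

Step 1. Reduction to the boundary layer.

Let $\{x_j\}$ be a maximal $t$-separated subset of $\partial\Omega$. The balls $B(x_j,2t)$ cover $\Omega_t$, and the balls $B(x_j,3Kt)$ have bounded overlap. Choose $\chi_j\in C_0^\infty(B(x_j,3t))$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/t$, such that $\chi=\sum_j\chi_j$ equals $1$ on $\Omega_t$. Then
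\[
g=\dv W+\sum_jg_j,\qquad\text{where}\quad W=(1-\chi)\nabla h,\quad g_j=\chi_jg+\nabla\chi_j\cdot\nabla h.
\]
Taking $\xi=\chi_j$ in \eqref{Neumann} shows that $\int g_j=0$.

The field $W$ belongs to $W^{1,2}$ and has compact support in $\Omega$. Since $\dv u=0$,
\[
\int\nabla u\cdot\nabla W=\int\curl u\cdot\curl W=-\int\curl u\cdot(\nabla\chi\times\nabla h).
\]
Since $H\in L^2_\sigma(\Omega)$, we have $\int H\cdot\nabla h=0$, and so $\int H\cdot W=-\int\chi H\cdot\nabla h$. Inserting $W$ in \eqref{weak}, we find that for any constants $\beta_j$,
\begin{equation}\label{identity}
\int\phi\,g=\int\chi H\cdot\nabla h-\int\curl u\cdot(\nabla\chi\times\nabla h)+\sum_j\int(\phi-\beta_j)\,g_j.
\end{equation}
Every integrand on the right vanishes outside $\Omega_{3t}$.

\medskip

Step 2. Estimates in the layer.

Let
\[
a=|H|+t^{-1}|\nabla u|,\qquad b=\one_{\Omega_{3t}}|\nabla h|+t|g|.
\]
We have $|g_j|\le Ct^{-1}b$. By Lemma \ref{local-p}, we can choose $\beta_j$ so that $\|\phi-\beta_j\|_{L^2(D(x_j,3t))}\le Ct\|a\|_{L^2(D(x_j,3Kt))}$. Hence \eqref{identity} gives
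\[
\Big|\int\phi\,g\Big|\le C\sum_j\|a\|_{L^2(D(x_j,3Kt))}\|b\|_{L^2(D(x_j,3t))}.
\]
If $x_j\in Q$, then $B(x_j,3Kt)\subset3Q$. Group the terms according to the cube containing $x_j$, and apply the Cauchy--Schwarz inequality in each group. By the bounded overlap and \eqref{norm-facts},
\begin{equation}\label{P-1}
\Big|\int\phi\,g\Big|\le C\sum_Q\|a\|_{L^2(3Q)}\|b\|_{L^2(3Q)}\le C[a]_p[b]_{p'}.
\end{equation}

Now apply Lemma \ref{layer} with $E=Q\cap\Omega_{3t}$, $s=3t$ and $r=R$. Since $\Omega\cap E^R\subset3Q\cap\Omega_{2R}$ and $t\le R$, we obtain
\[
\|b\|_{L^2(Q)}\le C(t/R)^{1/2}\big(\|\one_{\Omega_{2R}}\nabla h\|_{L^2(3Q)}+R\|g\|_{L^2(3Q)}\big).
\]
Take $\ell^{p'}$ norms and use \eqref{norm-facts} and Lemma \ref{proj}. The result is
\[
[b]_{p'}\le C(t/R)^{1/2}\big([V]_{p'}+R[g]_{p'}\big),
\]
which together with \eqref{P-1} proves \eqref{P-0}.
\end{proof}

\section{Localization of the energy estimate}\label{sec-L}

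From now on constants may also depend on $\theta$. For $\lambda\in\Sigma_\theta$ we have
\begin{equation}\label{sector}
|X+\lambda Y|\ge\sin(\theta/2)\,(X+|\lambda|Y)\qquad\text{for all }X,Y\ge0.
\end{equation}
Testing \eqref{eq} with $\overline u$ therefore gives $|\lambda|\|u\|_2\le C\|F\|_2$. We now repeat this computation with a weight.

\begin{thm}\label{energy}
There are constants $N\ge3K$ and $C$, depending only on $\theta$ and $\Omega$, with the following property. Let $\lambda\in\Sigma_\theta$ and $R=N|\lambda|^{-1/2}\le r_0$. Let $(u,\phi)$ be the weak solution of \eqref{eq} with $F\in L^2_\sigma(\Omega)$, and put $U=|\lambda||u|+|\lambda|^{1/2}|\nabla u|$. Then
\[
[U]_p\le C[F]_p\qquad\text{for }2\le p\le\infty.
\]
\end{thm}

\begin{proof}
Let $t=|\lambda|^{-1/2}$, and let $N\ge3K$ be arbitrary for the moment. The constants below do not depend on $N$. Only finitely many cubes meet $\Omega$, so $[U]_p<\infty$.

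Let $m$ be the conjugate exponent of $p/2$. By duality there are numbers $w_Q\ge0$, finitely many of them nonzero, such that
\[
\|(w_Q)\|_{\ell^m}\le1\qquad\text{and}\qquad\sum_Qw_Q\|U\|_{L^2(Q)}^2=[U]_p^2.
\]
(For $p=\infty$ this simply selects one cube.) Let $w=\sum_Qw_Q\eta_Q$, where $\eta_Q\in C_0^\infty(3Q)$, $0\le\eta_Q\le1$, $\eta_Q=1$ on $Q$, and $|\nabla\eta_Q|\le C/R$. On each cube $Q$ we have $w+R|\nabla w|\le C\sum_{Q'\subset3Q}w_{Q'}$. Since $\frac1{p'}=\frac1m+\frac1p$, it follows from the choice of $w_Q$ and H\"older's inequality that
\begin{equation}\label{weight}
\int wU^2\ge[U]_p^2\qquad\text{and}\qquad\big[(w+R|\nabla w|)U\big]_{p'}\le C[U]_p.
\end{equation}

Let $V=|\lambda|w\overline u$. Then $\dv V=|\lambda|\nabla w\cdot\overline u$, so \eqref{weight} gives
\[
\big[\,|V|+R|\dv V|\,\big]_{p'}\le C[U]_p.
\]
Testing \eqref{eq} with $V$, we get
\[
|\lambda|\int w\big(|\nabla u|^2+\lambda|u|^2\big)=\int F\cdot V-|\lambda|\int\big((\nabla w\cdot\nabla)u\big)\cdot\overline u+\int\phi\,\dv V.
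\]
By \eqref{sector} and \eqref{weight}, the left side has modulus at least $c[U]_p^2$. The first term on the right is bounded by $C[F]_p[U]_p$. The second is bounded by $t\int|\nabla w|U^2\le CN^{-1}[U]_p^2$. To the third we apply Theorem \ref{pressure} with $H=F-\lambda u\in L^2_\sigma(\Omega)$, noting that $|H|+t^{-1}|\nabla u|\le|F|+U$. Altogether,
\[
[U]_p^2\le C[F]_p[U]_p+CN^{-1/2}[U]_p^2.
\]
It remains to fix $N$ with $CN^{-1/2}\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-M}

First let $2\le p\le\infty$. Take $N$ from Theorem \ref{energy} and put $R=N|\lambda|^{-1/2}$. If $4R>r_0$, then $|\lambda|\le C$, and Lemma \ref{local-u} and the $L^2$ estimate give
\[
|\lambda|\|u\|_p\le C\|u\|_\infty\le C\|F-\lambda u\|_2\le C\|F\|_2\le C\|F\|_p.
\]
Suppose that $4R\le r_0$. For each cube $Q$ that meets $\Omega$, apply \eqref{sup} at a point of $Q\cap\Omega$, with $H=F-\lambda u$ and $r=2R\ge|\lambda|^{-1/2}$. This gives
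\[
\|u\|_{L^p(Q)}\le R^{\frac3p}\|u\|_{L^\infty(Q)}\le CR^{\frac3p+\frac12}\big\|\,|F|+U\,\big\|_{L^2(9KQ)}.
\]
Take $\ell^p$ norms, and use \eqref{norm-facts}, Theorem \ref{energy}, and H\"older's inequality in the form $[F]_p\le R^{\frac32-\frac3p}\|F\|_p$. We obtain
\[
\|u\|_p\le CR^{\frac3p+\frac12}[F]_p\le CR^2\|F\|_p=CN^2|\lambda|^{-1}\|F\|_p.
\]
This proves \eqref{est} for $2\le p\le\infty$, with a constant independent of $p$.

Next let $1<p<2$. The Helmholtz projection $P=I-\Pi$ is bounded on $L^{p'}(\Omega;\C^3)$ for $2<p'<3+\e_1$, with some $\e_1=\e_1(\Omega)>0$ \cite{FMM}. This is a range of the form $(3/2)-\e<p<2$. If $\Omega$ is convex, $P$ is bounded on $L^{p'}(\Omega;\C^3)$ for all $2<p'<\infty$ \cite{GS10}. In either case, let $G\in L^{p'}(\Omega;\C^3)$, and let $v$ solve \eqref{eq} with force $PG$. Testing each equation with the solution of the other, we find
\[
\int u\cdot G=\int u\cdot PG=\int\nabla u\cdot\nabla v+\lambda\int u\cdot v=\int F\cdot v.
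\]
By the case already proved, $|\lambda|\|v\|_{p'}\le C\|PG\|_{p'}\le C\|G\|_{p'}$. Taking the supremum over $\|G\|_{p'}\le1$ gives \eqref{est}.

The sharpness of the range is Theorem \ref{counter} below. \qed

\begin{remark}\label{higher}
The proof of Theorem \ref{energy} works in $\R^d$ for every $d\ge3$. The curl is replaced by the antisymmetric part of the gradient, the exponent in \eqref{DGN} becomes $\frac{d-2}2+\alpha$, and $A_k$ meets at most $C2^{k(d-1)}$ cubes. The series in Lemma \ref{proj} is therefore again $\sum_k2^{-k\alpha}$. For $d\ge4$, estimate \eqref{BS} holds for some $q$ with $\frac{2d}{d-1}<q<\frac{2d}{d-2}$ \cite{MW}. With Sobolev's inequality in place of Morrey's, the proof of Lemma \ref{local-u} gives $\|u\|_{L^p(D(x,r))}\le Cr^{2+\frac dp-\frac d2}A$ for $2\le p\le\frac{dq}{d-q}$. Summing over cubes as above, we obtain \eqref{est} for solenoidal $F$ in a bounded Lipschitz domain of $\R^d$, $d\ge4$, whenever
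\[
2\le p<\frac{2d}{d-3}+\e.
\]
The upper limit in \cite{Shen12} is $\frac{2d}{d-1}+\e$.
\end{remark}

\appendix

\section{Failure of the resolvent estimate for $p<3/2$}\label{sharp}

As in \cite[Appendix C]{Shen26}, the obstruction is a nonzero gradient field on a truncated cone that is an $L^p$ limit of solenoidal fields. We use an explicit cone lying above a Lipschitz graph.

\begin{thm}\label{counter}
Let $1<p<3/2$. There is a bounded Lipschitz domain $\Omega\subset\R^3$ in which \eqref{est} does not hold with a constant independent of $F\in L^\infty_\sigma(\Omega)$ and $\lambda>1$.
\end{thm}

\begin{proof}
Step 1. The domain.

For $L\ge4$, let
\[
\Gamma=\{x\in\R^3:x_3>L(|x_2|-|x_1|)\},\qquad S=\Gamma\cap\mathbb S^2,\qquad\Omega=\Gamma\cap B(0,1).
\]
Then $\Omega$ is a Lipschitz domain. This needs checking only near a point $x_0\in\partial\Gamma\cap\mathbb S^2$, and there all directions close to $e_3-2x_0$ point into both $\Gamma$ and $B(0,1)$. The set $S$ is a connected spherical polygon. Let $\mu$ be its first positive Neumann eigenvalue, and let $Y\in W^{1,2}(S)$ be a corresponding eigenfunction:
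\begin{equation}\label{eigen}
\int_S\nabla_SY\cdot\nabla_S\xi=\mu\int_SY\xi\qquad\text{for all }\xi\in W^{1,2}(S).
\end{equation}

To bound $\mu$, consider the function
\[
f(\omega)=\operatorname{sgn}(\omega_1)\,\frac{\log^+(L|\omega'|)}{\log L},\qquad\omega'=(\omega_1,\omega_2).
\]
It vanishes near $\overline S\cap\{\omega_1=0\}$, where $L|\omega'|<1$, so $f\in W^{1,2}(S)$. By symmetry it has mean zero on $S$. We have $|\nabla_Sf|\le(|\omega'|\log L)^{-1}\one_{\{|\omega'|>1/L\}}$, and hence $\int_S|\nabla_Sf|^2\le C/\log L$ with an absolute constant. Also, $|f|\ge1/2$ on the fixed subset $\{|\omega_2|<|\omega_1|,\ \omega_3>0,\ |\omega'|>1/2\}$ of $S$. Thus $\mu\le C/\log L$. Write $\mu=\gamma(\gamma+1)$ with $\gamma>0$, let $q=\max\{p,6/5\}$, and fix $L$ so large that $(2+\gamma)q<3$.

\medskip

Step 2. The vector fields.

For a smooth function $b$ on $(0,1]$, define, in polar coordinates $x=r\omega$,
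\[
V_b=\frac{b(r)}{r^2}\,Y(\omega)\,\omega+\frac{b'(r)}{\mu r}\,\nabla_SY(\omega).
\]
If $b(1)=0$ and $b$ vanishes near $0$, then $V_b\in L^2_\sigma(\Omega)$. Indeed, by \eqref{eigen},
\[
\int V_b\cdot\nabla\xi=\int_0^1\!\!\int_SY\,\partial_r(b\,\xi)\,d\omega\,dr=0\qquad\text{for }\xi\in C_0^\infty(\R^3).
\]
Now take $b(r)=r^{-\gamma}-r^{1+\gamma}$. Since $r^2b''=\mu b$, the nonzero field $F_0=V_b$ is the gradient of $\mu^{-1}b'Y$. Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For $\delta>0$ set $F_\delta=V_{b\,\zeta(\cdot/\delta)}\in L^2_\sigma(\Omega)$. Uniformly in $\delta$,
\[
|F_\delta|\le Cr^{-2-\gamma}\big(|Y|+|\nabla_SY|\big)\in L^q(\Omega).
\]
By dominated convergence, $F_\delta\to F_0$ in $L^q(\Omega;\C^3)$ as $\delta\to0$.

\medskip

Step 3. The contradiction.

Recall that the divergence-free fields in $C_0^\infty(\Omega;\C^3)$ are dense both in $L^2_\sigma(\Omega)$ and in $\{v\in W^{1,2}_0(\Omega;\C^3):\dv v=0\}$ \cite[Chapter III]{Galdi}. For $\lambda>1$, let $T_\lambda F$ be the velocity in \eqref{eq}. By the Lax--Milgram theorem and Sobolev's inequality, $T_\lambda$ is bounded from $L^{6/5}$ to $W^{1,2}_0$. Since $F_0\in L^{6/5}$ is a gradient, $T_\lambda F_0=0$. On $L^2_\sigma(\Omega)$, $T_\lambda$ is the resolvent of a nonnegative self-adjoint operator. Hence $\lambda T_\lambda F\to F$ in $L^2$ as $\lambda\to\infty$, for each $F\in L^2_\sigma(\Omega)$.

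Suppose that $\|\lambda T_\lambda F\|_p\le C\|F\|_p$ for all $F\in L^\infty_\sigma(\Omega)$ and $\lambda>1$. By density the same holds for $F\in L^2_\sigma(\Omega)$. Therefore
\[
\|\lambda T_\lambda F_\delta\|_p=\lim_{\kappa\to0}\|\lambda T_\lambda(F_\delta-F_\kappa)\|_p\le C\|F_\delta-F_0\|_p.
\]
Letting $\lambda\to\infty$ gives $\|F_\delta\|_p\le C\|F_\delta-F_0\|_p$. Letting $\delta\to0$ then gives $F_0=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} K.~Abe and Y.~Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. \textbf{211} (2013), 1--46.

\bibitem{AGH} K.~Abe, Y.~Giga, and M.~Hieber, \emph{Stokes resolvent estimates in spaces of bounded functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 537--559.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

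\bibitem{BS} R.~M.~Brown and Z.~Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. \textbf{44} (1995), 1183--1206.

\bibitem{DK} B.~E.~J.~Dahlberg and C.~E.~Kenig, \emph{Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains}, Ann. of Math. (2) \textbf{125} (1987), 437--465.

\bibitem{FKV} E.~B.~Fabes, C.~E.~Kenig, and G.~C.~Verchota, \emph{The Dirichlet problem for the Stokes system on Lipschitz domains}, Duke Math. J. \textbf{57} (1988), 769--793.

\bibitem{FMM} E.~Fabes, O.~Mendez, and M.~Mitrea, \emph{Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J. Funct. Anal. \textbf{159} (1998), 323--368.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

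\bibitem{GS10} J.~Geng and Z.~Shen, \emph{The Neumann problem and Helmholtz decomposition in convex domains}, J. Funct. Anal. \textbf{259} (2010), 2147--2164.

\bibitem{GS26} J.~Geng and Z.~Shen, \emph{Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains}, Invent. Math. (2026), doi:10.1007/s00222-025-01383-4.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JK} D.~S.~Jerison and C.~E.~Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981), 203--207.

\bibitem{MMP} Y.~Maekawa, H.~Miura, and C.~Prange, \emph{Estimates for the Navier--Stokes equations in the half-space for non localized data}, arXiv:1711.01651.

\bibitem{MW} M.~Mitrea and M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque \textbf{344} (2012).

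\bibitem{Savare} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{Shen12} Z.~Shen, \emph{Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 395--424.

\bibitem{Shen26} Z.~Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552 (2026).

\bibitem{Stewart} H.~B.~Stewart, \emph{Generation of analytic semigroups by strongly elliptic operators}, Trans. Amer. Math. Soc. \textbf{199} (1974), 141--162.

\bibitem{Tolksdorf} P.~Tolksdorf, \emph{A non-local approach to the generalized Stokes operator with bounded measurable coefficients}, arXiv:2011.13771.

\end{thebibliography}

\end{document}
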